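\documentclass[preprint,11pt]{elsarticle}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ahat}{\widehat A}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\pf}{\operatorname{pf}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\begin{frontmatter}
\title{The P\'olya frequency order of alternating Eulerian polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zheng recently proved that the coefficients of the alternating Eulerian polynomial $\Ahat_n(t)$ are log-concave, that is, they form a P\'olya frequency sequence of order two. We show that the largest order for which they form a P\'olya frequency sequence is $(\kappa+o(1))n$, with an explicit constant $\kappa\approx0.0291$. The proof obtains the Pad\'e approximants of $\Ahat_n(t)$ from those of the exponential function by an exact conformal change of variable. We also show that the coefficients are infinitely log-concave for all large $n$. The results apply to $3$-descents and yield a variation-diminishing property.
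\end{abstract}
\begin{keyword}
alternating Eulerian polynomial \sep P\'olya frequency sequence \sep infinite log-concavity \sep Pad\'e approximant
\MSC[2020] 05A20\sep 15B48\sep 41A21
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\mathfrak S_n$ be the symmetric group on $\{1,\ldots,n\}$. Following Chebikin~\cite{Ch}, call $i$ an \emph{alternating descent} of $\pi\in\mathfrak S_n$ when either $i$ is odd and $\pi_i>\pi_{i+1}$, or $i$ is even and $\pi_i<\pi_{i+1}$. Write $a_{n,k}$ for the number of permutations having $k$ alternating descents. The \emph{alternating Eulerian polynomial} is
\[
\Ahat_n(t)=\sum_{k=0}^{n-1}a_{n,k}t^k .
\]
It is palindromic. For example, $\Ahat_3(t)=2+2t+2t^2$ and $\Ahat_4(t)=5+7t+7t^2+5t^3$.

Ma and Yeh~\cite{MY} located the zeros of $\Ahat_n(t)$ on the unit circle. Lin, Ma, Wang and Wang~\cite{LMWW} proved that its coefficients are unimodal and conjectured that they are log-concave. Wang and Zheng~\cite{WZ} proved this conjecture for every $n$, by grouping quadratic factors into blocks and checking finitely many inequalities by computer.

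Log-concavity is the first step in two classical hierarchies. Extend a sequence $(y_k)$ by zero outside its range. It is a \emph{P\'olya frequency sequence of order $r$}, or $PF_r$, if all minors of order at most $r$ of the Toeplitz matrix $(y_{j-i})_{i,j\ge0}$ are nonnegative. A positive sequence is $PF_2$ exactly when it is log-concave. Next, put
\[
(\mathcal Ly)_k=y_k^2-y_{k-1}y_{k+1}.
\]
The sequence is \emph{infinitely log-concave} if $\mathcal L^jy$ is nonnegative for every $j\ge0$.

We need one known result about each hierarchy.

\begin{lemma}[{Fekete; see \cite[Chapter~2]{Pi}}]\label{lem:fekete}
Consider a real matrix with $r$ rows. Suppose that all maximal minors of its first $r-1$ rows are positive, and that all its $r\times r$ minors on consecutive columns are positive. Then all its $r\times r$ minors are positive.
\end{lemma}

\begin{lemma}[Br\"and\'en~\cite{Br}]\label{lem:branden}
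If the polynomial $\sum y_kt^k$ has only negative real zeros, then so does $\sum(\mathcal Ly)_kt^k$.
\end{lemma}

Let $\pf(n)$ be the supremum of the $r$ for which $(a_{n,k})_k$ is $PF_r$. The theorem of Wang and Zheng states that $\pf(n)\ge2$. We determine $\pf(n)$ asymptotically.

\begin{theorem}\label{thm:main}
As $n\to\infty$, we have $\pf(n)=(\kappa+o(1))n$, where
\[
\kappa=\max_{0\le x\le1/4}\left(\frac{x}{(1+x^2)(\pi/4+\arctan x)}-\frac{x}{1+x}\right)\approx0.0291 .
\]
\end{theorem}

\begin{theorem}\label{thm:inf}
For all sufficiently large $n$, the coefficient sequence of $\Ahat_n(t)$ is infinitely log-concave. Moreover, every iterate is positive at each index $0\le k\le n-1$.
\end{theorem}

Some restriction on $n$ is necessary in Theorem~\ref{thm:inf}, since $\mathcal L(5,7,7,5)=(25,14,14,25)$ is not log-concave. The zeros of $\Ahat_n(t)$ accumulate at $\pm i$, so neither Lemma~\ref{lem:branden} nor Schoenberg's sector criterion for $PF_r$~\cite{Sc} applies to it.

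Odlyzko and Richmond~\cite{OR} proved log-concavity for high convolution powers, and Medina and Straub~\cite{MS} observed that such powers appear to be infinitely log-concave. Asymptotic positivity of Toeplitz minors has been studied for the Riemann $\xi$-function, in fixed order by Katkova~\cite{Ka} and in order up to a multiple of the cube root of the index by Michalowski~\cite{Mi}. Our proof of Theorem~\ref{thm:main} uses the theorem of Saff and Varga~\cite{SV} on Pad\'e approximants of $e^z$. The curves that occur are the $S$-curves of Gonchar and Rakhmanov~\cite{GR}, and comparison with a solvable model by a change of variable is familiar from random matrix theory~\cite{Sh}. For Theorem~\ref{thm:inf} we use the method of shrinking disks developed by Xie, Zhang and Zhang~\cite{XZZ} and, as they report, independently by Liu and Mao.

Section~2 identifies the limit of $n^{-1}\log\Ahat_n(t)$ and collects estimates for it. Section~3 gives a criterion for the positivity of Toeplitz determinants. Theorems~\ref{thm:main} and~\ref{thm:inf} are proved in Sections~4 and~5, and Section~6 contains applications.

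\section{Factorization and estimates for the limit function}

Put $N=n+1$ and $P_n=\Ahat_n/a_{n,0}$. By \cite{MY} (see also \cite[Proposition~2.1]{WZ}),
\begin{equation}\label{eq:factor}
P_n(t)=(1+t)^{n-1-2m}\prod_{i=1}^m(1+c_it+t^2),\qquad m=\lfloor(n-1)/2\rfloor,\quad 0<c_i<2 .
\end{equation}
Thus $P_n$ has no zeros in the star-shaped domain $\U=\{|t|<1\}\cup\{\Re t>0\}$. On $\U$ define
\[
V(t)=\log\frac{1-t}{1-(4/\pi)\arctan t},\qquad
W(t)=tV'(t)=\frac{t}{(1+t^2)(\pi/4-\arctan t)}-\frac t{1-t},
\]
where $V(0)=0$. The singularities at $t=1$ are removable.

\begin{lemma}\label{lem:limit}
We have $N^{-1}\log P_n\to V$ locally uniformly in $\U$. There is a positive measure $\nu$ of mass $1/2$ on $[0,2]$ such that
\begin{equation}\label{eq:nu}
W(t)=\int\frac{ct+2t^2}{1+ct+t^2}\,d\nu(c).
\end{equation}
In particular, $W(t)=\sum_{j\ge1}w_jt^j$ with $|w_j|\le1$.
\end{lemma}

\begin{proof}
Ma and Yeh~\cite{MY} proved that $2^n(1+t^2)\Ahat_n(t)=(1-t)^{n+1}\tan^{(n)}(\pi/4+\arctan t)$. The partial fraction expansion of the tangent turns this into
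\[
\Ahat_n(t)=\frac{n!}{2^n(1+t^2)}\sum_{j\in\mathbb Z}\left(\frac{1-t}{\pi/4-\arctan t+j\pi}\right)^{N}.
\]
On $\U$ we have $|\Re(\pi/4-\arctan t)|<\pi/2$, so the term $j=0$ dominates. This gives the limit. For $\nu$ take a weak limit point of the measures $N^{-1}\sum_i\delta_{c_i}$.
\end{proof}

With $L=4/\pi$, the first six coefficients are, to five decimals,
\begin{align*}
w_1&=L-1=0.27324, & w_4&=L^4-\tfrac43L^2-1=-0.53343,\\
w_2&=L^2-1=0.62114, & w_5&=L^5-\tfrac53L^3+L-1=0.17927,\\
w_3&=L^3-L-1=-0.20914, & w_6&=L^6-2L^4+\tfrac{23}{15}L^2-1=0.49006 .
\end{align*}
All termwise estimates below use these values, together with $|w_j|\le1$ for $j\ge7$. Throughout, $b=0.28$. We record that
\begin{equation}\label{eq:tail}
\sum_{j\ge3}|w_j|b^j<0.0087 .
\end{equation}

\begin{lemma}\label{lem:small}
We have $\Re W''>0$ for $|t|\le b$. The derivative $W'$ has a unique zero $-\tau$ in $[-b,b]$, and
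\[
0.21<\tau<0.22,\qquad 0.029<\kappa=-W(-\tau)<0.0293 .
\]
Write $W(t)+\kappa=(t+\tau)^2B(t)$. For $|t|\le\tau$,
\begin{equation}\label{eq:B}
\Re B(t)\ge0.275,\qquad|\Im B(t)|\le|\Im t|,\qquad|B(t)-B(0)|\le0.3|t| .
\end{equation}
Finally, $\Im W(t)>0$ when $|t|\le\tau$ and $\Im t>0$.
\end{lemma}

\begin{proof}
Termwise, $|W''-2w_2|<1.14$ for $|t|\le b$, while $|W''-2w_2|<0.69$ and $|W'''|<6$ for $|t|\le0.22$. Also
\[
W'(-0.22)<0<W'(-0.21)<0.006,\qquad 0.02909<-W(-0.21)<0.02915 .
\]
As $W$ is convex on $[-b,b]$, the assertions about $\tau$ and $\kappa$ follow.

The formula $B(t)=\int_0^1(1-s)W''(-\tau+s(t+\tau))\,ds$ gives $\Re B\ge0.275$ and $|B'|\le1$, hence the first two bounds in \eqref{eq:B}. The quotient $(B(t)-B(0))/t$ is the divided difference of $W$ at $0,-\tau,-\tau,t$. Its modulus is therefore at most
\[
|w_3-2\tau w_4|+|w_4|\tau+\sum_{j\ge5}\binom{j-1}2|w_j|\tau^{j-3}<0.026+0.118+0.156=0.3 .
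\]
For the last assertion write $t+\tau=x+iy$, so that $x^2+y^2\le2\tau x$. Then
\[
\Im W=2xy\Re B+(x^2-y^2)\Im B\ge2xy(0.275-\tau)>0.\qedhere
\]
\end{proof}

We now turn to circles. For $t=\rho e^{i\phi}\in\U$ with $0<\rho\le1$, put
\[
T(\phi)=\Re W(t),\qquad J(\phi)=\tan(\phi/2)\Im W(t).
\]

\begin{lemma}\label{lem:circle}
The function $W$ increases from $0$ to $1/2$ on $[0,1]$, with $W'>0$. Moreover:
\begin{enumerate}
\item[\rm(a)] If $\rho<1$, then $T\le W(\rho)$, and $T$ is strictly decreasing on $[0,\pi/2]$. If $\rho=1$, then $T=1/2$ on $[0,\pi/2)$.
\item[\rm(b)] For $0<\phi<\pi/2$, the value $J(\phi)$ is strictly increasing in $\rho$.
\item[\rm(c)] On $(0,\pi/3)$ we have $J'(\phi)>0$ and $W(\rho)-T\le3\frac{1-\rho^2}{1+\rho^2}J$.
\item[\rm(d)] If $b\le\rho<1$ and $\pi/2\le\phi\le\pi$, then $W(\rho)-T(\phi)>3\sqrt2\,\kappa\frac{1-\rho^2}{1+\rho^2}$.
\item[\rm(e)] For all real $\phi$, we have $|P_n(\rho e^{i\phi})|\le P_n(\rho)\exp\bigl(-\frac18P_n'(0)\rho(1-\cos\phi)\bigr)$. Consequently $\Re V(t)\le V(\rho)-\frac18w_1\rho(1-\cos\phi)$.
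\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=\cos\phi$, $\lambda=\rho^{-1}+\rho$, $\mu=\rho^{-1}-\rho$ and
\[
\Delta=|t+t^{-1}+c|^2=\lambda^2-4+c^2+2c\lambda X+4X^2 .
\]
From \eqref{eq:nu} we get $\rho W'(\rho)=\int(4+c\lambda)(\lambda+c)^{-2}d\nu>0$ and
\begin{gather*}
T=\frac12-\mu\int\frac{\lambda+cX}{\Delta}\,d\nu,\qquad J=(1-X)\int\frac{4X+c\lambda}{\Delta}\,d\nu,\\
W(\rho)-T=\mu(1-X)\int\frac{4(1+X)+c(\lambda-c)}{(\lambda+c)\Delta}\,d\nu .
\end{gather*}
For $X>0$,
\[
\frac{\partial}{\partial X}\frac{\lambda+cX}{\Delta}=\frac{\partial}{\partial\lambda}\frac{4X+c\lambda}{\Delta}=\frac{c(c^2-4-\lambda^2)-8\lambda X-4cX^2}{\Delta^2}<0 .
\]
This proves (a) and (b). For $X>1/2$, both $X(1-X)$ and $(4+c\lambda/X)/\Delta$ have negative derivative in $X$. Comparing integrands also gives $W(\rho)-T\le\frac\mu\lambda\frac{1+X}XJ$. This proves (c). Part (e) follows factor by factor from \eqref{eq:factor}, because $\Delta/(\lambda+c)^2\le1-c\rho(1-X)/4$.

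For (d), suppose first that $\rho\le1/2$. Put $x=-X\in[0,1]$ and $\beta=w_1\rho+w_3\rho^3$, and expand
\[
W(\rho)-T=\sum_jw_j\rho^j(1-\cos j\phi).
\]
The terms $j=1,3$ contribute at least $\beta(1+x)$. Since $8|w_4|\rho^2<2w_2$, the terms $j=2,4$ contribute at least $2w_2\rho^2(1-x^2)^2\ge\beta(1-x^2)^2$. The terms $j=5,6$ are nonnegative, and the rest contribute at least $-4\rho^7$. As $x+(1-x^2)^2\ge0.9$, we obtain
\[
W(\rho)-T\ge1.9\beta-4\rho^7 .
\]
The right side is concave in $\rho$ and exceeds $0.13>3\sqrt2\,\kappa$ at both $\rho=b$ and $\rho=1/2$.

Now let $\rho\ge1/2$. On the left half of the unit disk, $\Re W$ is harmonic and at most $1/2$. At $t=i\tanh h$ it equals
\[
\frac{\sinh^2h}{\cosh2h}-\frac{h\sinh h\cosh h}{\pi^2/16+h^2}\le0 .
\]
On the left semicircle $\arctan t=-\pi/4+ih$ with $h$ real, and the boundary value of $\Re W$ is
\[
\frac12-\frac{\pi\cosh2h}{\pi^2+4h^2}\le\frac12-\frac1\pi .
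\]
By the maximum principle, $T\le\frac4\pi(\frac12-\frac1\pi)|\Re\arctan t|\le0.232\rho$. Since
\[
W(1/2)=\frac{2}{5\arctan(1/3)}-1>0.243,\qquad W(2/3)=\frac6{13\arctan(1/5)}-2>0.338,
\]
we have $W(\rho)-T>0.088$ on both $[1/2,2/3]$ and $[2/3,1)$. The right side in (d) is below $0.075$ there.
\end{proof}

\section{Pad\'e approximants under parameter variation}

For $k,r\ge0$ put
\[
D_{k,r}=\det\bigl(a_{n,k+j-i}/a_{n,0}\bigr)_{0\le i,j<r},\qquad D_{k,0}=1 .
\]
Suppose that $\deg A\le k$, $\deg Q\le r$, $Q(0)=1$ and $P_nQ-A=O(t^{k+r+1})$. Comparing the coefficients of $t^k,\ldots,t^{k+r}$ and applying Cramer's rule gives
\begin{equation}\label{eq:cramer}
D_{k,r+1}=D_{k,r}\,[t^k]A .
\end{equation}
We shall construct such pairs with $[t^k]A>0$.

\subsection*{Regular points}

Let $\zeta=\rho e^{i\alpha}\in\U$ with $\rho>0$ and $0\le\alpha\le\pi$. Write $\E$ for the average over $z=\Re\zeta+i\Im\zeta\cos\theta$, with $\theta$ uniform in $[0,\pi]$. Define the \emph{parameters} $p,q$ of $\zeta$ and a holomorphic function $M$ on $\U$ by
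\begin{equation}\label{eq:pq}
p-q=\E\,W(z),\qquad p+q=\rho\,\E\,V'(z),\qquad M(t)=\E\,\frac{W(t)-W(z)}{t-z}.
\end{equation}
If $\zeta>0$, then $(p,q)=(W(\zeta),0)$. If $\zeta<0$, then $(p,q)=(0,-W(\zeta))$. Put
\[
R(t)=\sqrt{(t-\zeta)(t-\bar\zeta)},\qquad Y=RM,\qquad u(t)=\Re\int_\zeta^tY(s)\frac{ds}s .
\]
The periods of the integral are imaginary, so $u$ depends only on the branch of $R$ and changes sign with it. We use two branches.

The \emph{inner} branch has $R(0)=-\rho$, and therefore $Y(0)=-(p+q)$. The \emph{outer} branch has $R\sim t$ at infinity. Since $\E(t-z)^{-1}=1/R$, it satisfies
\begin{equation}\label{eq:outer}
Y-W=-R\,\E\,\frac{W(z)}{t-z}=q-p+O(1/t).
\end{equation}
In particular $Y-W$ extends holomorphically to the complement of the cut, including infinity.

On the circle $t=\rho e^{i\phi}$, with $s=\sin(\phi/2)$ and $S=\sin(\alpha/2)$, the inner branch is
\begin{equation}\label{eq:R}
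R=-2\rho e^{i\phi/2}\sqrt{S^2-s^2}\quad(|\phi|\le\alpha),\qquad
R=2i\rho e^{i\phi/2}\sqrt{s^2-S^2}\quad(\alpha\le\phi\le\pi).
\end{equation}
The derivatives of $u$ with respect to $\log|t|$ and $\arg t$ are $\Re Y$ and $-\Im Y$.

Call $\zeta$ \emph{regular} if $p+q>0$ and there is a Jordan domain $G\ni0$, symmetric about the real axis, such that
\[
\overline G\subset\U,\qquad\zeta\in\partial G,\qquad M\ne0\text{ on }\overline G,\qquad u=0\text{ on }\partial G .
\]
Then the inner branch of $u/(p+q)$ is the Green function of $G$ with pole at $0$, so $\zeta$ determines $G$. The boundary is analytic except for corners at $\zeta$ and $\bar\zeta$. Their opening is $2\pi/3$, or $\pi/2$ if $\zeta$ is real.

The corners divide $\partial G$ into an arc $\Gamma_+$ meeting the positive axis and an arc $\Gamma_-$ meeting the negative axis. One of these is a point if $\zeta$ is real. With the cut along $\Gamma_+$, the inner branch in $G$ continues to the outer branch outside $G$. Integrating $(Y-W)\,dt/t$ around $\Gamma_+$, and $Y\,dt/t$ around $0$, gives
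\begin{equation}\label{eq:length}
\int_{\Gamma_+}|Y\,dt/t|=2\pi q,\qquad\int_{\Gamma_-}|Y\,dt/t|=2\pi p .
\end{equation}

We shall use the following \emph{radial test}, stated for the inner branch. Suppose that
\begin{itemize}
\item $\Re Y<0$ in $|t|<\rho$;
\item every ray from $0$ contains a point $t\in\U$ with $|t|\le\rho$ and $u(t)\le0$;
\item $M\ne0$ at the zeros of $u$ in $\U$ that lie on $|t|=\rho$.
\end{itemize}
Then $u$ decreases from $+\infty$ along each ray, and its zero depends continuously on the ray. Hence $\zeta$ is regular, with $G=\{|t|<\rho:u>0\}$.

The same definitions apply to $V_0(z)=W_0(z)=z$ on $\mathbb C$. We mark this model with the subscript $0$. For $p,q\ge0$ with $p+q>0$ we find
\[
\zeta_0=p-q+2i\sqrt{pq},\qquad M_0=1,\qquad Y_0^2=z^2-2(p-q)z+(p+q)^2 .
\]
Here $\Re Y_0<0$ in $|z|<p+q$, and \eqref{eq:R} shows that $u_0\le0$ on the boundary circle. So $\zeta_0$ is regular, and its domain $G_0=G_0(p,q)$ varies continuously. For $p=q=0$ we read $\overline{G_0}$ as $\{0\}$.

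\subsection*{Comparison with the exponential function}

The Pad\'e approximant of $e^z$ of type $(k,r)$ has numerator
\[
A_0(z)=\sum_{j=0}^k\frac{(k+r-j)!}{(k+r)!}\binom kjz^j .
\]
Its denominator $Q_0(z)$ is $A_0(-z)$ with $k$ and $r$ interchanged. Put
\[
\chi_N(z)=e^{Nz}\frac{Q_0(Nz)}{A_0(Nz)}=1+O(z^{k+r+1}).
\]

\begin{lemma}\label{lem:SV}
Let $N\to\infty$, $k/N\to p$ and $r/N\to q$. Then every neighborhood of $\overline{G_0}$ eventually contains all zeros of $A_0(Nz)Q_0(Nz)$. Outside $\overline{G_0}$ we have $\chi_N'/(N\chi_N)\to Y_0/z$ locally uniformly, with the outer branch.
\end{lemma}

\begin{proof}
The polynomial $A_0$ is a multiple of the Laguerre polynomial $L_k^{(-k-r-1)}$. Gershgorin's theorem, applied to its three-term recurrence, puts its zeros in the disk $|z+r|\le k+2\sqrt{k(k+r)}$. So the zeros of $A_0(Nz)$ stay bounded, and they tend to $-q\in\overline{G_0}$ if $p=0$.

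If $p>0$, the theorem of Saff and Varga \cite[Theorem~2.2]{SV} states that their limit points form the arc $\Gamma_-$ of $\partial G_0$. (This is their arc $D_\sigma$ for $\sigma=q/p\in[0,\infty)$, dilated by $p+q$.) The case of $Q_0$ follows from $G_0(q,p)=-G_0(p,q)$.

Outside $\overline{G_0}$, the functions $N^{-1}\frac d{dz}\log A_0(Nz)$ thus form a normal family. Since $zA_0''-(k+r+z)A_0'+kA_0=0$, any limit $H$ satisfies $zH^2-(p+q+z)H+p=0$ and vanishes at infinity. Hence $H=(p+q+z-Y_0)/(2z)$. The limit for $Q_0$ is likewise $(p+q-z+Y_0)/(2z)$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Suppose that $(p,q)$ are the parameters of a regular point $\zeta$, or that $p=q=0$.
\begin{enumerate}
\item[\rm(i)] If $n\to\infty$, $k/N\to p$ and $r/N\to q$, then $D_{k,r+1}$ is eventually a positive multiple of $D_{k,r}$.
\item[\rm(ii)] If $p+q>0$, every nearby pair $(p',q')\in[0,\infty)^2$ belongs to a regular point near $\zeta$. This point and its domain depend continuously on $(p',q')$.
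\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1. A conformal map.}
Let $p+q>0$ and $\Phi(t)=\int_\zeta^tY\,ds/s$. Then $\exp(-\Phi/(p+q))$ maps $G$ conformally onto the unit disk, and the same holds in the model. We obtain a conformal map $f_0:G\to G_0$ with $\Phi=\Phi_0\circ f_0$, $f_0(0)=0$ and $f_0(\zeta)=\zeta_0$. By \eqref{eq:length}, it matches the arcs $\Gamma_\pm$ of the two domains, and it is real and increasing on the real axis.

At a smooth boundary point, $\Phi$ is a local coordinate. At a corner it is, up to an additive constant, the $3/2$ power of a local coordinate, or the square if $\zeta$ is real. The same is true of $\Phi_0$. Hence $f_0$ extends conformally across every boundary point, and so is univalent near $\overline G$. Differentiation gives
\begin{equation}\label{eq:pull}
Y(t)=tf_0'(t)\,Y_0(f_0(t))/f_0(t),
\end{equation}
which by continuation also holds for the outer branches.

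Choose a symmetric Jordan domain $\Omega\supset\overline G$ with analytic boundary, such that $\overline\Omega\subset\U$ and $f_0$ is univalent near $\overline\Omega$. If $p=q=0$, take instead $f_0=V$ and a small disk $\Omega$ about $0$. Then \eqref{eq:pull} holds with $Y=W$ and $Y_0=z$.

\step{Step 2. An equation for the map.}
Let $\mathcal B$ be the Banach space of functions in $C^{1,1/2}(\overline\Omega)$ that are holomorphic in $\Omega$, real on the real axis and zero at $0$. The Cauchy projection
\[
\mathcal CF(t)=\frac1{2\pi i}\oint_{\partial\Omega}\frac{tF(s)}{s(s-t)}\,ds
\]
is bounded in this norm and fixes $\mathcal B$. Its kernel consists of the functions that extend holomorphically to the exterior of $\Omega$, including infinity. Call these functions \emph{exterior}.

Fix a symmetric annular neighborhood of $f_0(\partial\Omega)$ whose closure misses $\overline{G_0}$. Let $h$ be bounded and holomorphic there, with $h(\bar z)=\overline{h(z)}$. For such $h$, real $\gamma$, and $f\in\mathcal B$ near $f_0$, put
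\[
\mathcal F(f;h,\gamma)=\mathcal C\bigl[h\circ f+\gamma\log(f/t)\bigr]\in\mathcal B .
\]
This is a $C^1$ function of its arguments. Take $\gamma_0=q-p$, and define $h_0=z+O(1/z)$ by $h_0'+\gamma_0/z=Y_0/z$. By \eqref{eq:pull}, the derivative of $h_0\circ f_0+\gamma_0\log(f_0/t)-V$ is $(Y-W-\gamma_0)/t$. So this function is exterior by \eqref{eq:outer}, and
\[
\mathcal F(f_0;h_0,\gamma_0)=V .
\]

The derivative of $\mathcal F$ in $f$ at this point is $g\mapsto\mathcal C[\beta g]$, where $\beta=Y_0(f_0)/f_0$. On $\partial\Omega$, the function $\beta$ has no zeros and has winding number $0$. So $\beta=\beta_+\beta_-$ with zero-free factors, where $\beta_+$ is holomorphic in $\Omega$ and $\beta_-$ is exterior. The derivative therefore has the bounded inverse $F\mapsto\beta_+^{-1}\mathcal C[F/\beta_-]$.

By the implicit function theorem, $\mathcal F(f;h,\gamma)=F$ has a solution $f$ near $f_0$ whenever $(h,\gamma,F)$ is near $(h_0,\gamma_0,V)$. It depends continuously on the data. Being $C^1$-close to $f_0$, it is univalent.

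\step{Step 3. Proof of (i).}
Take $\gamma=(r-k)/N$ and $F=N^{-1}\log P_n$. Take $h=N^{-1}\log\chi_N-\gamma\log z$, with the additive constant chosen so that $h=z+O(1/z)$. By Lemmas~\ref{lem:limit} and~\ref{lem:SV}, the solution $f$ exists for large $n$, and $f(\Omega)$ contains all zeros of $A_0(Nz)$ and $Q_0(Nz)$.

Let $A$ and $Q$ be the polynomials with constant term $1$ whose zeros are the preimages of these zeros under $f$. They have degrees $k$ and $r$. The function $N^{-1}\log\bigl((\chi_N\circ f)A/Q\bigr)$ lies in $\mathcal B$. On $\partial\Omega$ it differs from $h\circ f+\gamma\log(f/t)$ by a constant plus $N^{-1}\log(t^{r-k}A/Q)$, which is exterior. Applying $\mathcal C$ shows that it equals $N^{-1}\log P_n$. Hence we have the exact identity
\[
P_nQ/A=\chi_N\circ f=1+O(t^{k+r+1}).
\]
The real zeros of $A_0$ are negative, and $f$ is increasing on $\Omega\cap\mathbb R$. So the real polynomial $A$ has no positive zeros, and $[t^k]A>0$. Now (i) follows from \eqref{eq:cramer}.

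\step{Step 4. Proof of (ii).}
Take $F=V$, and take the pair $(h,\gamma)$ belonging to $(p',q')$. Let $\zeta'$ and $G'$ be the preimages under $f$ of the corresponding model point and domain. Let $R,M,Y$ now belong to $\zeta'$.

The function $\widetilde Y=tf'\,Y_0(f)/f$ has the form $R\widetilde M$, with $\widetilde M$ holomorphic and zero-free in $\Omega$. The equation for $f$ says that $\widetilde Y-W$ is exterior, with value $q'-p'$ at infinity. So $\widetilde M-M=(\widetilde Y-Y)/R$ is entire and vanishes at infinity, and hence $\widetilde Y=Y$. The values at $0$ and at infinity show that $\zeta'$ has parameters $(p',q')$. Since $u=u_0\circ f$, it is regular with domain $G'$.
\end{proof}

\begin{lemma}\label{lem:vary}
As a nonreal point $\zeta$ varies,
\begin{equation}\label{eq:vary}
R\,dY=(\rho-t)\,dp+(\rho+t)\,dq .
\end{equation}
The map $\zeta\mapsto(p,q)$ is a local diffeomorphism wherever $M(\zeta)\ne0$. If $dq=0$, then $du(t)=v(t)\,dp$, where $v=0$ on the arc $\{\rho e^{i\phi}:\alpha\le\phi\le\pi\}$, and $v(t)<0$ for $|t|>\rho$ on the outer branch.
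\end{lemma}

\begin{proof}
The form $R\,dY=R^2dM+\frac12M\,d(R^2)$ is holomorphic for $t\in\U$, and it equals $R\,d(Y-W)$. By \eqref{eq:outer} it is linear in $t$, with leading coefficient $dq-dp$. Its value at $0$ is $\rho(dp+dq)$, which proves \eqref{eq:vary}. At $t=\zeta$ the left side is $-\frac12(\zeta-\bar\zeta)M(\zeta)\,d\zeta$, which proves the second assertion.

Next,
\[
v(t)=\Re\int_\zeta^t\frac{\rho-s}{R(s)}\frac{ds}s .
\]
By \eqref{eq:R}, this vanishes on the stated arc and is nonpositive on the outer side of the rest of the circle. For $|t|>\rho$, the number $t+\rho^2/t$ is not in $[-2\rho,2\rho]$. Therefore
\[
\frac{(t-\rho)^2}{R^2}=\frac{t+\rho^2/t-2\rho}{t+\rho^2/t-2\rho\cos\alpha}\notin(-\infty,0].
\]
Thus $\Re((\rho-t)/R)<0$, and $v$ decreases strictly along rays outside the circle.
\end{proof}

\section{Proof of Theorem~\ref*{thm:main}}

We show that every pair $(p,q)$ required by the theorem comes from a regular point.

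Let $\zeta=\rho e^{i\alpha}$ be nonreal with $\rho\le1$. Write $\langle\cdot\rangle$ for the average over the angle $\psi\in[-\alpha,\alpha]$ given by $\sin(\psi/2)=S\cos\theta$, with $\theta$ uniform in $[0,\pi]$. We have $\E F=\frac1{2\pi i}\oint F\,dz/R$. Collapsing the contour onto the arc $|\psi|\le\alpha$ gives
\[
\E F=\bigl\langle F(\rho e^{i\psi})(1+i\tan(\psi/2))\bigr\rangle .
\]
Apply this to \eqref{eq:pq} and symmetrize in $\psi$. The result is
\begin{gather}
p=\langle T(\psi)\rangle,\qquad q=\langle J(\psi)\rangle,\label{eq:pqcircle}\\
\rho e^{i\phi/2}M(\rho e^{i\phi})=\cos\frac\phi2\left\langle\frac{J(\phi)-J(\psi)}{\cos\psi-\cos\phi}\right\rangle+i\sin\frac\phi2\left\langle\frac{T(\psi)-T(\phi)}{\cos\psi-\cos\phi}\right\rangle.\label{eq:Mcircle}
\end{gather}

\begin{lemma}\label{lem:barrier}
Let $|\zeta|\le b$.
\begin{enumerate}
\item[\rm(a)] If $\rho=\tau$ and $\alpha\ge\pi/2$, or if $\rho=b$ and $\pi/3\le\alpha\le\pi/2$, then $q\ge\kappa$.
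\item[\rm(b)] We have $\Im M(t)>0$ when $|t|\le b$ and $\Im t>0$.
\item[\rm(c)] If $|\zeta|\le\tau$, then $M$ has no zeros in $|t|\le\tau$. If $\Re\zeta\ge0$, then it has none in $|t|\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $X=\cos\alpha$. By \eqref{eq:pq}, $2q=\E[(\rho-z)V'(z)]$. By Laplace's integral, $\E z^j=\rho^j\mathsf P_j(X)$, where $\mathsf P_j$ is the Legendre polynomial.

Let $\rho=\tau$ and $X\le0$. Since $B(0)=\kappa/\tau^2$, the last bound in \eqref{eq:B} gives
\[
|V'(z)-\kappa(z+2\tau)/\tau^2|\le0.3|z+\tau|^2 .
\]
Also $|\tau-z|\le2\tau$ and $\E|z+\tau|^2=\frac12\tau^2(1+X)(3+X)$. Hence
\[
2(q-\kappa)\ge\frac\kappa2(1+X)(1-3X)-0.9\tau^3(1+X)\ge(1+X)\Bigl(\frac\kappa2-0.9\tau^3\Bigr)\ge0 .
\]

Let $\rho=b$ and $0\le X\le1/2$. Then
\[
q=\frac12\sum_jw_jb^j\bigl(\mathsf P_{j-1}(X)-\mathsf P_j(X)\bigr).
\]
The first two terms sum to $\frac{1-X}2\bigl(w_1b+w_2b^2\frac{1+3X}2\bigr)$. This is concave in $X$ and exceeds $0.0343$ at both endpoints. For $j\ge2$ we have $|\mathsf P_j(X)|\le1/2$, directly for $j=2$ and otherwise by Bernstein's inequality $\mathsf P_j(\cos\alpha)^2<2/(\pi j\sin\alpha)$. By \eqref{eq:tail}, $q>0.0343-0.0044>\kappa$.

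(b) We have $M'(t)=\E\int_0^1sW''(st+(1-s)z)\,ds$, so $\Re M'>0$ for $|t|\le b$. Since $M$ is real on the real axis, (b) follows. We also see that $M$ increases on $[-b,b]$.

(c) It remains to check that $M(-\tau)>0$, respectively $M(-b)>0$. If $|\zeta|\le\tau$, put $x=\Re\zeta+\tau>0$. Then $(\Im\zeta)^2\le2\tau x$, and \eqref{eq:B} gives
\[
M(-\tau)=\E[(z+\tau)B(z)]\ge0.275x-\tfrac12(\Im\zeta)^2\ge(0.275-\tau)x>0 .
\]
If $\Re\zeta\ge0$, then $|z+b|\ge b$, and \eqref{eq:tail} gives $M(-b)\ge w_1-w_2b-2(0.0087)/b>0$.
\end{proof}

\begin{proposition}\label{prop:regular}
Every $(p,q)\in[0,1/2]\times[0,\kappa)$ other than $(0,0)$ is the pair of parameters of a regular point.
\end{proposition}

\begin{proof}
\step{Case 1. $q=0$.}
Take $\zeta=x\in(0,1]$ with $W(x)=p$. Then $M(x)=W'(x)>0$, and
\[
Y=W-p,\qquad u=\Re V-V(x)-p\log(|t|/x).
\]
By Lemma~\ref{lem:circle}(a) and (e), the radial test applies.

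\step{Case 2. $p=0$.}
Take $\zeta=-x$ with $0<x<\tau$ and $W(-x)=-q$. The inner branch is
\[
Y=-(W+q),\qquad u=V(-x)-\Re V-q\log(|t|/x).
\]
By Lemma~\ref{lem:small}, $u$ increases strictly with the argument on each upper semicircle of radius at most $x$. On the real segments from $0$ to $\pm x$, it decreases strictly as $|t|$ grows. So its zero set in $|t|\le x$ is a Jordan curve through $-x$ that surrounds $0$. By Lemma~\ref{lem:barrier}(c), $\zeta$ is regular.

\step{Case 3. $p,q>0$.}
Fix $q\in(0,\kappa)$. Starting from the point of Case~2, we move $\zeta$ with $q$ fixed until $p$ reaches $1/2$.

\step{Step 1. Confining the domains.}
By Proposition~\ref{prop:transfer}(ii), there is a maximal interval $[0,p_1)$ carrying a continuous family of regular points $\zeta(p)$ with parameters $(p,q)$, such that $\zeta(0)=-x$ and $|\zeta(p)|<b$. Here $p_1$ is finite, by \eqref{eq:pq}. For $p>0$ the points are nonreal, and they depend smoothly on $p$ by Lemma~\ref{lem:vary}.

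By \eqref{eq:pqcircle} and Lemma~\ref{lem:circle}(b), the parameter $q$ is strictly increasing along the imaginary axis. So the path meets that axis at most once. Lemma~\ref{lem:barrier}(a) then shows that
\begin{equation}\label{eq:left}
\Re\zeta(p)<0\quad\Longrightarrow\quad|\zeta(p')|<\tau\ \text{ for all }p'\le p .
\end{equation}

Let $\sigma\in\{\tau,b\}$. We claim that $\overline{G(p)}$ stays in the disk $|t|<\sigma$ for as long as $\zeta(p)$ does. This holds at $p=0$. If it fails, consider the first $p$ at which $\partial G$ touches the circle, at a point $t_0$ with $\Im t_0\ge0$. This is a smooth boundary point, and tangency gives $Y(t_0)<0$ for the inner branch.

Suppose that $t_0\in\Gamma_+$. Then $R(t_0)M(t_0)>0$ for the outer branch. For $\rho<|t|\le b$ and $\Im t>0$, both the outer $R$ and $M$ lie in the open upper half-plane, the latter by Lemma~\ref{lem:barrier}(b). Their product is then not a positive number, so $t_0=\sigma$. Just above $\sigma$, both factors have small positive arguments. So the inner $u$ increases along the circle from $u(\sigma)=0$. This puts points of the circle inside $G$, which is impossible.

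Suppose that $t_0\in\Gamma_-$. There the two branches agree, and Lemma~\ref{lem:vary} gives $\partial_pu(t_0)<0$. So $t_0\in G(p')$ for some $p'<p$, contrary to the choice of $p$. This proves the claim.

\step{Step 2. Reaching the circle $|\zeta|=b$.}
Let $\zeta_1$ be a limit point of $\zeta(p)$ as $p\to p_1$. It is nonreal, because $p_1q>0$. By \eqref{eq:left}, the claim and Lemma~\ref{lem:barrier}(c), all the domains $G(p)$ lie in a closed disk on which the function $M$ of $\zeta_1$ has no zeros. This disk has radius $\tau$ if $\Re\zeta_1<0$, and radius $b$ otherwise. Lemma~\ref{lem:vary} now gives $\zeta(p)\to\zeta_1$.

The upper halves of $\Gamma_\pm$ are trajectories of the quadratic differential $-Y^2dt^2/t^2$. They leave $\zeta(p)$ at a mutual angle $2\pi/3$, and by \eqref{eq:length} their lengths are $\pi q$ and $\pi p$. In the closed upper half-disk, the only critical points of the limiting differential are the simple zero $\zeta_1$ and the double pole $0$. The pole is at infinite distance. No trajectory in this half-disk returns from $\zeta_1$ to $\zeta_1$, since a branch of $u$ would be harmonic inside the loop and zero on it.

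By continuous dependence of trajectories, the two arcs therefore converge to arcs of two different trajectories from $\zeta_1$. These meet only at $\zeta_1$, as otherwise they would form a loop. They meet the real axis only at their other endpoints, since trajectories cross it orthogonally. With their reflections they bound a Jordan domain containing $0$. So $\zeta_1$ is regular, and its domain lies in $|t|\le b$.

By Proposition~\ref{prop:transfer}(ii) and maximality, $|\zeta_1|=b$. By \eqref{eq:left} and Lemma~\ref{lem:barrier}(a), $\arg\zeta_1<\pi/3$.

\step{Step 3. The range $b\le|\zeta|\le1$.}
By \eqref{eq:pqcircle} and Lemma~\ref{lem:circle}(b),(c), the parameter $q$ is strictly increasing in both $\rho\le1$ and $\alpha\le\pi/3$. It vanishes at $\alpha=0$, and it is at least $\kappa$ at $be^{i\pi/3}$. So our level curve continues from $\zeta_1$ as $\zeta=\rho e^{i\alpha(\rho)}$ for $b\le\rho\le1$, with $\alpha(\rho)$ smooth and decreasing. At $\rho=1$ we have $p=\langle T\rangle=1/2$. It suffices to show that these points pass the radial test. We use the inner branch.

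For $0\le\phi\le\alpha$, Lemma~\ref{lem:circle}(a),(c) shows that \eqref{eq:Mcircle} has positive real part and nonnegative imaginary part. By \eqref{eq:R}, we get $M\ne0$, $\Re Y\le0$ and $\partial_\phi u\ge0$ on this arc. In particular $u\le0$ there.

For $\rho<1$ and $\alpha<\phi\le\pi$, equations \eqref{eq:R} and \eqref{eq:Mcircle} give
\[
\Re Y(\rho e^{i\phi})=\bigl\langle\omega(\psi)\,(T(\phi)-T(\psi))\bigr\rangle,\qquad
\omega(\psi)=\frac{s\sqrt{s^2-S^2}}{s^2-\sin^2(\psi/2)},\qquad\langle\omega\rangle=1 .
\]
If $\phi\le\pi/2$, this is negative by Lemma~\ref{lem:circle}(a). If $\phi\ge\pi/2$, then $s^2\ge1/2$ and $S^2\le1/4$, so $\omega\le\sqrt2$. By Lemma~\ref{lem:circle}(c),(d) and \eqref{eq:pqcircle},
\[
\Re Y(\rho e^{i\phi})\le T(\phi)-W(\rho)+3\sqrt2\,\frac{1-\rho^2}{1+\rho^2}\,q<0 .
\]
The maximum principle gives $\Re Y<0$ in $|t|<\rho$. Passing to the limit, this also holds for $\rho=1$, where $Y(0)=-\frac12-q$.

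It remains to find the sign of $u$ on the rays with $\alpha<\phi\le\pi$. At $\rho=b$, the domain lies in the disk and $u$ decreases along rays, so $u\le0$ on the circle. Fix $\phi$, and let $U(\rho)$ be the value at $\rho e^{i\phi}$ of the function $u$ belonging to $\rho e^{i\alpha(\rho)}$. When $\alpha(\rho)<\phi$ and $\rho<1$, Lemma~\ref{lem:vary} gives
\[
U'(\rho)=\rho^{-1}\Re Y(\rho e^{i\phi})<0 .
\]
This range of $\rho$ begins either at $\rho=b$, where $U\le0$, or at a radius with $\alpha(\rho)=\phi$, where $U=0$. Hence $U<0$ afterwards, and the radial test applies for $b<\rho<1$.

Finally, let $\phi>\alpha(1)$. Then $U(\rho)$ stays below a negative constant as $\rho\to1$. By \eqref{eq:outer}, $u-\Re V$ is jointly continuous in $(\zeta,t)$ near $(e^{i\alpha(1)},e^{i\phi})$. So the function $u$ belonging to $e^{i\alpha(1)}$ is negative at $\rho e^{i\phi}$ for $\rho$ close to $1$. The radial test applies at $\rho=1$ as well.
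\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Fix $0<\varepsilon<\kappa$.

\step{The lower bound.}
We use Propositions~\ref{prop:transfer}(i) and~\ref{prop:regular} and the compactness of $[0,1/2]\times[0,\kappa-\varepsilon]$. They show that, for all large $n$, the determinant $D_{k,r+1}$ is a positive multiple of $D_{k,r}$ whenever $k\le(n-1)/2$ and $r\le(\kappa-\varepsilon)N$. Since $D_{k,0}=1$ and $D_{k,r}=D_{n-1-k,r}$, we obtain
\begin{equation}\label{eq:Dpos}
D_{k,r}>0\qquad\bigl(0\le k\le n-1,\ \ 0\le r\le(\kappa-\varepsilon)N\bigr).
\end{equation}

For such $r\ge1$, let $\mathsf T_r=(a_{n,j-i})$ with $0\le i<r$ and $0\le j<n-1+r$. We show by induction that all maximal minors of $\mathsf T_r$ are positive. This is clear for $r=1$. A maximal minor containing the last column is $a_{n,n-1}$ times a maximal minor of $\mathsf T_{r-1}$. After the last column is deleted, the first $r-1$ rows form $\mathsf T_{r-1}$. So the other maximal minors are positive by \eqref{eq:Dpos} and Lemma~\ref{lem:fekete}.

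Now specialize the complete symmetric functions by $h_j\mapsto a_{n,j}/a_{n,0}$. By the Jacobi--Trudi identity, each Schur function with at most $r$ rows becomes zero or a positive multiple of a maximal minor of $\mathsf T_r$. Every Toeplitz minor of order at most $r$ is zero or a positive multiple of a skew Schur function $s_{\lambda/\mu}$, where $\lambda$ has at most $r$ rows. It is nonnegative by the Littlewood--Richardson rule. Hence $\pf(n)\ge\lfloor(\kappa-\varepsilon)N\rfloor$.

\step{The upper bound.}
We have $1/P_n(-t)=\sum_jD_{1,j}t^j$. Suppose that, for infinitely many $n$, we have $D_{1,j}\ge0$ for all $j\le r=\lceil(\kappa+\varepsilon)N\rceil$.

Let $\Lambda(\sigma)=\max_{|t|=\sigma}(-\Re V(t))$. By the last assertion of Lemma~\ref{lem:small}, the maximum for $\sigma=\tau$ is attained only at $-\tau$. So the right derivative of $\Lambda$ with respect to $\log\sigma$ at $\tau$ is $-W(-\tau)=\kappa$. We can therefore fix $\sigma\in(\tau,1)$ such that
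\[
\Lambda(\sigma)<-V(-x)+(\kappa+\varepsilon)\log(\sigma/x)
\]
holds at $x=\tau$. It then holds on an open interval $I\subset(0,\sigma)$ containing $\tau$.

Cauchy's estimate on $|t|=\sigma$ and Lemma~\ref{lem:limit} show that $\sum_{j>r}|D_{1,j}|x^j=o(1/P_n(-x))$ for $x\in I$. Hence, along our sequence,
\[
\frac1N\log\sum_{j\le r}D_{1,j}x^j\longrightarrow-V(-x)\qquad(x\in I).
\]
The left side is convex in $\log x$, so $-W(-x)$ is nondecreasing on $I$. But this function has a strict maximum at $\tau$. The contradiction shows that $\pf(n)<\lceil(\kappa+\varepsilon)N\rceil$ for all large $n$.
\end{proof}

\section{Proof of Theorem~\ref*{thm:inf}}

Let $y$ be a positive sequence, finite or infinite, and put $y^{(j)}=\mathcal L^jy$. Define
\[
\varrho_j(k)=\frac{(y^{(j)}_k)^2}{y^{(j)}_{k-1}y^{(j)}_{k+1}},
\]
with $\varrho_j=\infty$ at the ends of the support. While the entries are positive,
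\begin{equation}\label{eq:ratio}
\varrho_{j+1}(k)=\frac{(\varrho_j(k)-1)^2}{(1-1/\varrho_j(k-1))(1-1/\varrho_j(k+1))}\ge(\varrho_j(k)-1)^2 .
\end{equation}
Call an interior index $k$ \emph{good} if, for some $j$, the entries of $y^{(0)},\ldots,y^{(j)}$ at $k-1,k,k+1$ are positive and $\varrho_j(k)\ge3$. By \eqref{eq:ratio}, the bound $\varrho_j(k)\ge3$ persists as long as all entries remain positive. So if every interior index is good, no iterate can be the first to contain a nonpositive entry.

This is the local form \cite[Lemma~2.1]{XZZ} of a criterion from \cite{CC,McS}. The iteration in the next proof also follows \cite[Section~2]{XZZ}.

\begin{lemma}\label{lem:bulk}
There is a $k_0$ such that every $k$ with $k_0\le k\le(n-1)/2$ is good for $(a_{n,k})_k$, and every $k\ge k_0$ is good for $(1/k!)_k$.
\end{lemma}

\begin{proof}
Let $k\to\infty$, with $P=P_n$ and $k\le(n-1)/2$, or with $P=e^t$. Choose $x>0$ with $xP'(x)/P(x)=k$, and put $\sigma^2=(x\frac d{dx})^2\log P(x)$.

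For $P=P_n$ we have $x\le1$. From \eqref{eq:factor} and $P_n'(0)\sim w_1N$ we get $\sigma^2\asymp Nx$ and $k=O(Nx)$, so $\sigma\to\infty$. The same factorization shows that the third derivative of $\log P(xe^{i\theta})$ is $O(\sigma^2)$ for $|\theta|\le\pi/4$. By Lemma~\ref{lem:circle}(e), $|P(xe^{i\theta})|\le P(x)e^{-c\sigma^2\theta^2}$ for $|\theta|\le\pi$, with an absolute constant $c>0$. For $P=e^t$ we have $\sigma^2=k$, and the last two estimates are immediate.

Define the entire function
\[
F(z)=\frac{\sigma}{\sqrt{2\pi}}\int_{-\pi}^{\pi}\frac{P(xe^{i\theta})}{P(x)}e^{-i(k+z)\theta}\,d\theta .
\]
At an integer $l$ it equals $x^ly_{k+l}$ times a positive constant. By dominated convergence, $F(\sigma z)\to e^{-z^2/2}$ uniformly on compact subsets of $\mathbb C$. Let $\nabla^2$ denote the central second difference, and put
\[
\delta_0=-\nabla^2\log F,\qquad\delta_{j+1}=2\delta_j-\nabla^2\log(1-e^{-\delta_j}).
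\]
Let $\Omega_0$ be the disk $|z|\le\sigma$, and obtain $\Omega_{j+1}$ from $\Omega_j$ by reducing the radius by $\sigma2^{-j/4}/10$. All the radii exceed $\sigma/3$. Put $\eta_j=\sup_{\Omega_j}|2^{-j}\sigma^2\delta_j-1|$. Then $\eta_0\to0$.

Suppose that $\eta_j\le1/4$ and $2^j<2\sigma^2$. Since $|e^w-1|\ge\Re w$, the function $\log(1-e^{-\delta_j})$ is within $\frac43\eta_j$ of a constant on $\Omega_j$. The next reduction of the radius is at least $\sqrt\sigma/12\ge2$. Cauchy's estimate therefore gives
\[
\eta_{j+1}\le\eta_j(1+C2^{-j/2})
\]
with an absolute constant $C$. The product of these factors converges. So, for large $k$, we have $\eta_j\le1/4$ up to and including the first $j$ with $2^j\ge2\sigma^2$. By induction and \eqref{eq:ratio}, $\delta_j(l)=\log\varrho_j(k+l)>0$ at the integers $l\in\Omega_j$. At the last step $\delta_j(0)\ge3/2>\log3$, so $k$ is good.
\end{proof}

\begin{lemma}\label{lem:edge}
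Every $k\ge1$ is good for $y_k=1/k!$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:branden} and Newton's inequalities to $(1+t/m)^m$, and let $m\to\infty$. It follows that every $y^{(j)}$ is positive, that $\varrho_j(k)\ge1+1/k$, and that $\sum_ky^{(j)}_kt^k$ is entire with only negative zeros. By \eqref{eq:ratio}, $\varrho_j(k)\to\infty$ at good indices. At all other indices, $\varrho_j(k)<3$ for every $j$.

By Lemma~\ref{lem:bulk}, only finitely many indices are not good. Suppose that $l+1,\ldots,l+d-1$ is a maximal run of them, where $d\ge2$. The products $\Pi_j=\varrho_j(l+1)\cdots\varrho_j(l+d-1)$ lie between $1$ and $3^{d-1}$. By \eqref{eq:ratio},
\begin{equation}\label{eq:Pi}
\frac{\Pi_{j+1}}{\Pi_j}\ge\Pi_j\Bigl(1-\frac1{\varrho_j(l+1)}\Bigr)\Bigl(1-\frac1{\varrho_j(l+d-1)}\Bigr).
\end{equation}

Rescale $\sum_ky_k^{(j)}t^{k-l}$ and its variable so that the coefficients of $t^0$ and $t^d$ equal $1$. The coefficients are log-concave, and $\varrho_j(l)$ and $\varrho_j(l+d)$ tend to infinity. So every subsequence has a further subsequence that converges, locally uniformly in $\mathbb C\setminus\{0\}$, to a polynomial of degree $d$ with positive coefficients. By Hurwitz's theorem, this polynomial has only real zeros.

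Newton's inequalities show that, in the limit, $\Pi_j$ is at least $d^2$ and the other two factors in \eqref{eq:Pi} are each at least $(d+1)/(2d)$. Thus $\liminf\Pi_{j+1}/\Pi_j\ge(d+1)^2/4>1$. This contradicts the boundedness of $\Pi_j$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:inf}}]
By Lemma~\ref{lem:limit}, $P_n(t/(w_1N))\to e^t$ locally uniformly. Rescaling the variable does not change the ratios $\varrho_j$. By Lemma~\ref{lem:edge}, each $k<k_0$ has some $j$ with $\varrho_j(k)>3$ for the limiting sequence, all of whose iterates are positive. These are strict inequalities involving finitely many coefficients. Hence every interior index $k<k_0$ is good for $(a_{n,k})_k$ when $n$ is large. Lemma~\ref{lem:bulk} and palindromicity cover the remaining interior indices.
\end{proof}

\section{Applications}

We end with two consequences. Let $d_3(\pi)$ count the consecutive triples of $\pi$ with pattern $132$, $213$ or $321$. Chebikin's equidistribution theorem~\cite{Ch} gives
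\[
\sum_{\pi\in\mathfrak S_{n+1}}t^{d_3(\pi)}=(n+1)\Ahat_n(t);
\]
see \cite[Corollary~5.1]{WZ}, where log-concavity is deduced. Both of our theorems transfer in the same way.

\begin{corollary}
The distribution of $d_3$ on $\mathfrak S_{n+1}$ has P\'olya frequency order $(\kappa+o(1))n$. It is infinitely log-concave for all large $n$.
\end{corollary}

A $PF_r$ Toeplitz matrix does not increase the number of sign changes of a vector that has fewer than $r$ sign changes \cite[Chapter~5]{Kar}. Theorem~\ref{thm:main} therefore gives the following.

\begin{corollary}
Let $\varepsilon>0$, and let $n$ be sufficiently large in terms of $\varepsilon$. If the coefficients of a real polynomial $g$ have $v\le(\kappa-\varepsilon)n$ sign changes, then those of $\Ahat_ng$ have at most $v$ sign changes.
\end{corollary}

\begin{remark}
Both theorems are asymptotic, and our compactness arguments give no explicit thresholds. For small $n$ they add nothing to~\cite{WZ}. The proof of Theorem~\ref{thm:main} shows that $\pf(n)$ differs by $o(n)$ from the index of the first negative coefficient of $1/\Ahat_n(-t)$. We do not know whether, for $n\ge3$, it is always exactly one less than that index.
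\end{remark}

\end{document}
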